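\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\PGL}{PGL}
\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \RRP {\mathbb R \mathrm P}
\def \HHP {\mathbf H}
\def \HSP {\mathbf{HS}}
\def \dSP {\mathrm{d}\mathbf S}

\begin{document}

\title{Polytopes That Escape Every Quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Padrol asked whether every polytope can be realized with its vertices
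outside a sphere and its facets cutting that sphere. We show that the answer is
negative in every dimension $d\ge4$: there is a $d$-polytope such that, in any
realization, every quadric misses a facet.

The proof treats polygons as ideal polygons in the hyperbolic plane extended by
the de Sitter plane, and fixes their shapes by reflections in de Sitter points.
It also shows that a combinatorial type can prescribe the shape of a whole
$d$-polytope, up to projective transformations and an arbitrarily small error.
This disproves Shephard's conjecture on stacked polytopes in the remaining
dimension four.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The study of scribability begins with a question of Steiner~\cite{steiner}: can
every polyhedron be realized with its vertices on a sphere, or on some other
quadric? Steinitz~\cite{steinitz} found polyhedra that cannot be inscribed in the
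sphere, and Hodgson, Rivin and Smith~\cite{hrs} characterized those that can.
Schulte~\cite{schulte} asked instead that the $k$-faces of a $d$-polytope be
tangent to the sphere, and found counterexamples for all $k$ when $d\ge4$.
Further obstructions to inscription appear in~\cite{doolittle}.

Chen and Padrol~\cite{cp} relaxed tangency to a pair of inequalities. In their
definition the polytope and the ball are regarded as convex cones in
$\RR^{d+1}$.

\begin{definition}[\cite{cp}]\label{def:ij}
Let $0\le i\le j\le d-1$. A $d$-polytope $P$ is \emph{(strongly)
$(i,j)$-scribed} to a closed ball if the relative interior of each $j$-face meets
the ball, and each $i$-face is the intersection of $P$ with the boundary of a
half-space that contains both $P$ and the ball. A polytope is
\emph{$(i,j)$-scribable} if it has such a realization.
\end{definition}

Here and below, a \emph{realization} of $P$ is a polytope together with a
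combinatorial equivalence to $P$. Chen and Padrol constructed polytopes that are
not $(i,j)$-scribable when $d\ge4$ is even and $j-i\le d-2$, and when $d\ge5$ is
odd and $j-i\le d-3$. They left open the weakest condition: \emph{is every
$d$-polytope $(0,d-1)$-scribable?} They suspected not. The answer is positive
for $d=3$ by the circle packing theorem, and they showed that it is positive for
cyclic and stacked polytopes. Our main result answers the question in all other
dimensions, and for all quadrics at once.

\begin{theorem}[Quadrics]\label{thm:quadric}
For every $d\ge4$ there is a $d$-polytope $P$ such that, in every realization of
$P$ in $\RRP^d$, every quadric is disjoint from at least one facet.
\end{theorem}

\begin{corollary}\label{cor:ij}
For every $d\ge4$ there is a $d$-polytope that is not $(i,j)$-scribable for any
$0\le i\le j\le d-1$.
\end{corollary}

\medskip

The known constructions that prescribe a face of a polytope do not directly give
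such a result, because the facets around that face may meet the sphere far away
from it. We need control in the full dimension $d$, and we obtain it in the
following strong form.

\begin{theorem}[Shapes]\label{thm:shape}
Let $K\subset\RR^d$ be a convex body, $d\ge4$, and let $\varepsilon>0$. There is
a $d$-polytope all of whose realizations are projectively equivalent to polytopes
within Hausdorff distance $\varepsilon$ of $K$.
\end{theorem}

The same polytopes settle a second problem. A \emph{subpolytope} of $S$ is the
convex hull of some vertices of $S$. Shephard~\cite{shephard} conjectured that
every $d$-polytope can be realized as a subpolytope of a stacked $d$-polytope.
K\"omhoff~\cite{komhoff} proved this for $d=3$. Adiprasito and Padrol~\cite{ap}
gave a counterexample in dimension five, which left dimension four open.

\begin{theorem}[Subpolytopes]\label{thm:shephard}
For every $d\ge4$, and in particular for $d=4$, there is a $d$-polytope that
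cannot be realized as a subpolytope of a stacked $d$-polytope.
\end{theorem}

Call a polytope \emph{algebraic} if its vertices have real algebraic
coordinates. Below~\cite{below} and Dobbins~\cite{dobbins} proved that the
projective type of any algebraic polytope can be imposed on a face of codimension
two in a suitable combinatorial type. Our method lowers the codimension to one.

\begin{theorem}[Facets]\label{thm:facet}
Let $F$ be an algebraic polytope of dimension $d-1\ge3$. There is a $d$-polytope
with a facet that is projectively equivalent to $F$ in every realization.
\end{theorem}

This fails for polygons with five or more vertices, since a facet of a
$3$-polytope can be given any shape~\cite{bg}.

\medskip

We borrow some language from the work of Chen and Schlenker~\cite{cs} on weakly
inscribed polyhedra. They do not ask a polytope to lie on one side of the sphere,
or even in a common affine chart with it. They place it in the
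\emph{hyperbolic-de Sitter space} $\HSP^d$, where points outside the sphere carry
as much geometry as points inside. We use this language twice. In dimension $d$, it
turns Definition~\ref{def:ij} into a question about an arbitrary quadric in the
chart of the polytope. In dimension two, it describes the construction. Every
pentagon is an ideal polygon in its own copy of $\HSP^2$. We show that
combinatorics can force a polygon to remain ideal, and can force three of its
chords to keep passing through a de Sitter point. Such a point is a reflection
of the hyperbolic plane, and enough reflections determine the polygon. The
characterization of dihedral angles in~\cite{cs} is not needed.

\begin{remark}\label{rem:credit}
Assembling polytopes from blocks that impose incidences on a polygon is
Richter-Gebert's method~\cite{rg}. Lemma~\ref{lem:glue} is a variant of his
connected sum. The blocks in Lemmas~\ref{lem:sub} and~\ref{lem:concur} are
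versions of his transmitters and of his polytope $X$. Polygons of prescribed
shape are due to Below and Dobbins, and Dobbins~\cite{dobbins} combined them to
obtain a $4$-polytope without an antiprism. We prove the polygon statement anew,
through ideal polygons, because we need it to depend on the $2$-skeleton alone.
Encoding arithmetic by incidences goes back to von Staudt. The observation that
subpolytopes of stacked polytopes cannot approximate a ball is Kalai's, and is
also the basis of~\cite{ap}.
\end{remark}

\medskip

Section~\ref{sec:define} fixes the terminology. Section~\ref{sec:overview} states
two forcing theorems, one for polygons and one for $d$-polytopes, which are
proved in Sections~\ref{sec:glue}--\ref{sec:rigidity}. The results above are
deduced from them in Section~\ref{sec:obstructions}.

\section{Definitions}\label{sec:define}

\subsection{Polytopes in the hyperbolic-de Sitter space}

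We identify a $d$-polytope with a pointed polyhedral cone of dimension $d+1$, and
a vertex with a nonzero vector on its ray. A subset of $\RR^d$ is placed in the
hyperplane $x_0=1$ of $\RR^{d+1}$. Points, lines and planes are projective, while
$\Span$ denotes the linear span. Two polytopes with corresponding vertices are
\emph{(projectively) equivalent} if a linear isomorphism of their spans sends
each vertex to a positive multiple of the corresponding vertex.

For polygons, positivity can always be arranged. Suppose that a projective map
matches the vertices of two polygons and respects adjacency. The linear
dependence among any four vertices has alternating signs in both polygons. Hence
a linear lift of the map multiplies all vertices by factors of the same sign.

A \emph{quadric} is the zero set in $\RRP^d$ of a nonzero quadratic form.
Following~\cite{cs}, we write $\HSP^d$ for $\RRP^d$ equipped with a form of
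signature $(d,1)$. The form is negative on the hyperbolic space $\HHP^d$,
positive on the de Sitter space $\dSP^d$, and zero on the sphere
$\partial\HHP^d$.

\subsection{Ideal polygons}

A polygon in $\HSP^2$ is \emph{ideal} if its vertices lie on the conic
$\partial\HHP^2$. We identify this conic with $\RRP^1=\RR\cup\{\infty\}$ by
$[x:y]\mapsto(x^2,xy,y^2)$. For a finite set $B\subset\RRP^1$, these vectors
generate an ideal polygon $Q_B$. Elements of $\PGL(2,\RR)$ are called
\emph{M\"obius maps}; they extend to projective maps of the plane.

A point $X$ off the conic defines the map
\[
  x\longmapsto x-2\frac{\langle x,X\rangle}{\langle X,X\rangle}X.
\]
On the conic this is a M\"obius involution that swaps the ends of each chord
whose line passes through $X$. We call it a \emph{reflection} if $X\in\dSP^2$.
The reflections are exactly the orientation-reversing M\"obius involutions.
Examples are $t\mapsto c-t$, and $t\mapsto m/t$ with $m>0$.

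\subsection{Copies}

A \emph{copy} of a polytope $G$ is an isomorphism from the $2$-skeleton of $G$
onto a subcomplex of the boundary of some polytope $P'$, of any dimension. A
realization of $G$ gives a copy, but a copy need not keep the facets of $G$ flat.
We use three elementary facts.

\begin{enumerate}[label={\rm\bf(F\arabic*)}]
\item\label{f:plane} In a copy, no three vertices are collinear, and the plane of
a $2$-face contains no further vertex. In particular, distinct $2$-faces span
distinct planes.
\item\label{f:three} In a copy, three $2$-faces with a common edge do not lie in
a projective $3$-space. In particular, no copy of a $4$-polytope lies in a
projective $3$-space.
\item\label{f:lines} Three lines that are pairwise coplanar, but do not lie in
one plane, are concurrent.
\end{enumerate}

To see~\ref{f:three}, intersect $P'$ with the $3$-space, and recall that an edge
of a $3$-polytope lies in only two $2$-faces.

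\section{Overview}\label{sec:overview}

\subsection{Forcing polygons}

By a \emph{property} of a polygon we mean a property of its labeled vertices that
is invariant under projective maps of the plane.

\begin{definition}
A property is \emph{forceable} on a polygon $Q$ if there is a $4$-polytope $G$
with a $2$-face equivalent to $Q$, such that this face has the property in every
copy of $G$.
\end{definition}

\begin{theorem}\label{thm:polygon}
For every algebraic polygon $Q$, the property of being equivalent to $Q$ is
forceable on $Q$.
\end{theorem}

\subsection{Forcing polytopes}\label{ssc:trunc}

Let $U\subset\RR^d$ be a $d$-dimensional polyhedron, possibly unbounded. We call
$U$ \emph{admissible} if it is defined by inequalities with algebraic
coefficients, contains no line, is simple, and has at least two vertices on each
$2$-face. Every simple algebraic polytope is admissible.

Cut off each vertex of $U$ by an algebraic hyperplane, so close to the vertex
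that the removed simplices are disjoint. The closed cone over the remaining
polyhedron is a $d$-polytope $\Pi$, which we call a \emph{truncation} of $U$. The
simplex facets created by the cuts are its \emph{corner facets}. The $2$-faces of
$\Pi$ that come from $2$-faces of $U$ are its \emph{principal faces}. Each
principal face has at least four vertices, and each vertex of $\Pi$ lies in a
principal face. This includes the vertices at infinity, which are ends of
unbounded edges of $U$.

\begin{theorem}\label{thm:core}
Let $\Pi$ be a truncation of an admissible polyhedron of dimension $d\ge4$. There
is a $d$-polytope $P\supset\Pi$ with the following properties.
\begin{enumerate}[label={\rm\bf(P\arabic*)}]
\item\label{p:faces} Every face of $\Pi$ that contains no principal face is a
face of $P$. This includes the vertices, the corner facets, and any faces at
infinity.
\item\label{p:rigid} Every realization of $P$ is equivalent to one in which all
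vertices of $\Pi$ lie on their original rays.
\end{enumerate}
\end{theorem}

We call a realization as in~\ref{p:rigid} \emph{normalized}.

\subsection{Outline of proofs}

Two polytopes can be joined along a polygon without destroying any $2$-face
(Section~\ref{sec:glue}), so forceable properties can be combined freely. We then
force an ideal polygon to remain ideal and to keep its reflections
(Section~\ref{sec:incidence}). Reflections can perform arithmetic on
$\partial\HHP^2$, which gives Theorem~\ref{thm:polygon}
(Section~\ref{sec:arithmetic}). Finally, a truncation is determined by the shapes
of its principal faces, which gives Theorem~\ref{thm:core}
(Section~\ref{sec:rigidity}).

\section{Gluing}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $P$ be a $d$-polytope, $d\ge4$, and let $G$ be a $4$-polytope. Identify a
$2$-face of $G$ with an equivalent $2$-face $Q$ of $P$. This identification
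extends to a linear embedding of $G$ in $\Span P$ such that $\conv(P\cup G)$ is a
$d$-polytope, whose faces include $Q$ and all faces of $P$ and of $G$ that do not
contain $Q$.
\end{lemma}

\begin{proof}
The linear functionals that vanish on $Q$ and are positive on the other vertices
of $P$ form a nonempty open subset of a vector space of dimension $d-2\ge2$.
Choose independent $f_0,f_1$ such that $-f_0$ and $f_1$ belong to this set.
Choose independent $g_0,g_1$ in the corresponding set for $G$. Extend the
identification to a linear map $\iota\colon\Span G\to\Span P$ with
$f_k\circ\iota=g_k$ for $k=0,1$. It is injective, because
$\ker g_0\cap\ker g_1=\Span Q$.

Let $z$ be the sum of the vertices of $Q$, and put
\[
  T_\lambda(x)=x+\lambda f_0(x)z.
\]
This map fixes $Q$, preserves $f_1$, and has inverse $T_{-\lambda}$. We embed $G$
by $T_\lambda\circ\iota$ with $\lambda$ large. The functional $f_1$ shows that
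$Q$ is a face of the convex hull. In particular the hull is a pointed cone.

Let $E$ be a face of $P$ not containing $Q$, defined by a functional $h$ that is
nonnegative on $P$. Then $h(z)>0$. If $x$ is a vertex of $\iota G$ outside $Q$,
then $f_0(x)>0$, so $h(T_\lambda x)>0$ for large $\lambda$. Hence $E$ is a face
of the hull.

Similarly, let $E$ be a face of $\iota G$ not containing $Q$, defined by $h$. If
$x$ is a vertex of $P$ outside $Q$, then $f_0(x)<0$, so $h(T_{-\lambda}x)>0$ for
large $\lambda$. Hence $h\circ T_{-\lambda}$ defines the face $T_\lambda E$ of
the hull.
\end{proof}

We say that $G$ has been \emph{glued} to $P$ along $Q$. Both $2$-skeleta survive.
So a copy of the result restricts to copies of $P$ and of $G$, and further
polytopes can be glued along the same face.

\begin{corollary}\label{cor:and}
A finite conjunction of properties forceable on $Q$ is forceable on $Q$.
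\end{corollary}

\section{Incidence}\label{sec:incidence}

\subsection{Subpolygons}

Let $Q\subset\RR^3$ be a polygon, let $o$ be a point off its plane, and let $R$
be a set of at least two vertices of $Q$. For $v\in R$ let $v^*$ be the midpoint
of $vo$, and let $R^*$ be the set of these midpoints. Put
\[
  D=\conv(Q\cup R^*),\qquad o_1=(o,1),\qquad o_2=(o,2),
\]
and consider the Lawrence extension
\[
  \Lambda(Q,R)=\conv\bigl((D\times\{0\})\cup\{o_1,o_2\}\bigr)\subset\RR^4.
\]
It is a $4$-polytope with facet $D$. Take the affine functions that define the
apex $o$ and the edges $vo$ of the pyramid $\conv(Q\cup\{o\})$, and pull them
back to $\RR^4$. They show that $o_1o_2$ is an edge of $\Lambda(Q,R)$, and that
$\{v,v^*,o_1,o_2\}$ is the vertex set of a $2$-face for each $v\in R$.

\begin{lemma}\label{lem:sub}
Let $R$ be a set of at least three vertices of $Q$. A property of these vertices
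is forceable on $Q$ if and only if it is forceable on $\conv R$.
\end{lemma}

\begin{proof}
Both $Q$ and $\conv R^*$ are $2$-faces of $\Lambda(Q,R)$, and the latter is
equivalent to $\conv R$. In a copy of $\Lambda(Q,R)$, project from the line
$o_1o_2$. For each $v\in R$, the points $v$ and $v^*$ have the same image.
By~\ref{f:three}, the images of three vertices in $R$ are not collinear. So the
projection maps the planes of $Q$ and of $R^*$ isomorphically onto one plane.
Thus $v\mapsto v^*$ extends to a projective map in every copy.

Given a polytope that forces the property on one of the two faces, glue it to
$\Lambda(Q,R)$ along that face. The result forces the property on the other
face.
\end{proof}

\subsection{Concurrent chords}

\begin{lemma}\label{lem:concur}
Let $Q$ be a hexagon with vertices $a,b,c,\bar c,\bar b,\bar a$ in cyclic order.
If the lines $a\bar a$, $b\bar b$, $c\bar c$ are concurrent, then this property
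is forceable on $Q$.
\end{lemma}

\begin{proof}
The common point lies on the lines of two disjoint edges, hence outside $Q$. So
we may assume that the three lines are parallel. Take
$G=\Lambda(Q,\{b,\bar b\})$, and write $p=b^*$, $q=\bar b^*$. The projection
along the three lines maps $D$ to a triangle, whose vertices are the images of
$a\bar a$, $c\bar c$ and $pq$. Hence $\{a,\bar a,p,q\}$ and $\{c,\bar c,p,q\}$
are vertex sets of $2$-faces.

Now consider a copy of $G$. The line $pq$ meets both $a\bar a$ and $c\bar c$, and
it is not in the plane of $Q$. It therefore passes through
$X=a\bar a\cap c\bar c$. So $Q$, $p$ and $q$ lie in a projective $3$-space $W$.
By~\ref{f:three}, the line $o_1o_2$ is not contained in $W$. It meets the lines
$bp$ and $\bar bq$, which are in $W$, so it meets them at the same point. Hence
$b,\bar b,p,q$ lie in a plane. This plane contains $X$, and it meets the plane of
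$Q$ in the line $b\bar b$. Thus $X\in b\bar b$.
\end{proof}

\subsection{Conics}

We use Pascal's theorem and its converse: six coplanar points, no three of them
collinear, lie on a conic if and only if the three pairs of opposite sides of
the hexagon meet in collinear points.

\begin{lemma}\label{lem:conic}
If the vertices of a hexagon $Q$ lie on a conic, then this property is forceable
on $Q$.
\end{lemma}

\begin{proof}
Let $L$ be the Pascal line. The line of each edge contains a point of $L$ outside
that edge, namely its intersection with the opposite side. If a vertex were on
$L$, then so would be its neighbors, and hence all vertices. It follows that $L$
misses $Q$. Sending $L$ to infinity, we may assume that $Q\subset\RR^2$ has three
pairs of parallel edges, with directions $u_1,u_2,u_3$. We also assume that $0$
is an interior point.

For an edge $e$, let $k(e)$ be the index of its direction, and let $n_e$ be the
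linear functional equal to $1$ on $e$. Choose distinct $t_1,t_2,t_3$ so close to
$1$ that
\[
  Q^*=\{x : n_e(x)\le t_{k(e)}\text{ for all }e\}
\]
is a hexagon. Denote its edges by $e^*$. Let $V$ be the space of real polynomials
of degree at most two in a variable $t$. For small $\eta>0$, let $G$ be the cone
in $\RR^2\times V$ generated by
\[
  Q\times\{1\},\qquad Q^*\times\{t\},\qquad
  s_k=[-\eta u_k,\eta u_k]\times\{(t-t_k)^2\}\quad(k=1,2,3).
\]
The functional $(x,p)\mapsto p(1/2)$ is positive on the generators, and they span
$\RR^2\times V$. So $G$ is a $4$-polytope. The coefficient of $t^2$ defines the
face generated by $Q$ and $Q^*$. Within that face, the other two coefficients
define $Q$ and $Q^*$, which are therefore $2$-faces.

Fix an edge $e$ and put $k=k(e)$. The functional $(x,p)\mapsto p(t_k)-n_e(x)$
vanishes on $e$, $e^*$ and $s_k$. It is positive on the other vertices of $Q$ and
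$Q^*$, and on $s_l$ for $l\ne k$ if $\eta$ is small. The three segments are
parallel, and the polynomials $1$, $t$, $(t-t_k)^2$ are linearly independent.
Hence the face so defined is a triangular prism, and any two of $e,e^*,s_k$ span
a quadrilateral $2$-face.

In a copy of $G$, the lines of $e$, $e^*$ and $s_k$ are concurrent
by~\ref{f:plane} and~\ref{f:lines}. Their common point is the only point $X_k$ at
which the line of $s_k$ meets the plane of $Q$. It is therefore the same point
for both edges $e$ with $k(e)=k$. So the opposite sides of $Q$ meet at
$X_1,X_2,X_3$. These points lie in the two distinct planes of $Q$ and $Q^*$,
hence they are collinear.
\end{proof}

\subsection{Copies of ideal polygons}

\begin{definition}\label{def:adm}
Let $B\subset\RRP^1$ be finite. An injection $\tau\colon B\to\RRP^1$ is
\emph{admissible} if
\begin{enumerate}[label={\rm\bf(A\arabic*)}]
\item\label{a:sep} two pairs that separate each other on $\RRP^1$ have images
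that separate each other;
\item\label{a:ref} whenever a reflection swaps each of three disjoint pairs in
$B$, some M\"obius involution swaps each of the three image pairs.
\end{enumerate}
\end{definition}

Composing $\tau$ with a M\"obius map preserves admissibility.

\begin{proposition}\label{prop:ideal}
Let $|B|\ge5$. The following property is forceable on $Q_B$: after a projective
map, the vertex labeled $b$ is the point $\tau(b)\in\partial\HHP^2$ for all
$b\in B$, where $\tau$ is some admissible injection.
\end{proposition}

\begin{proof}
We combine properties of subhexagons by Lemma~\ref{lem:sub} and
Corollary~\ref{cor:and}. First apply Lemma~\ref{lem:conic} to every six vertices.
Five points with no three collinear lie on a unique conic, and it is
nondegenerate. So in every copy all vertices lie on one nondegenerate conic.
Identifying it with $\partial\HHP^2$ defines an injection $\tau$.

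Given four vertices of the copy, project them from a fifth. Their cyclic order in
the pencil of lines is their order on the polygon, by convexity. It is also their
order on the conic. This gives~\ref{a:sep}; compare~\cite[Corollary~4.2]{cs}.

Three disjoint pairs swapped by a reflection span three nested chords, whose
lines pass through a de Sitter point. Apply Lemma~\ref{lem:concur} to each such
triple. In a copy the three lines are still concurrent. Their common point is not
on the conic, since the chords have distinct ends. The involution defined by this
point gives~\ref{a:ref}.
\end{proof}

\section{Arithmetic}\label{sec:arithmetic}

We now add vertices to an ideal polygon until every admissible injection is a
M\"obius map on the original vertices. We use repeatedly that a M\"obius map is
determined by its values at three points.

\begin{lemma}\label{lem:rational}
Let $A\subset\mathbb Q\cup\{\infty\}$ be finite. There is a finite set
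$B\supset A$ such that every admissible injection of $B$ agrees on $A$ with a
M\"obius map.
\end{lemma}

\begin{proof}
Suppose first that $B$ contains the vertices $b_i$, $i\in\ZZ/12$, of a regular
ideal dodecagon. Each of the reflections $b_i\mapsto b_{1-i}$ and
$b_i\mapsto b_{3-i}$ swaps six pairs. Two pairs determine an involution, so
by~\ref{a:ref} the six image pairs are swapped by a single involution. The
product of the two involutions is a M\"obius map that sends $\tau(b_i)$ to
$\tau(b_{i+2})$ for all $i$. It has order six. Every element of order six in
$\PGL(2,\RR)$ is conjugate to the rotation of $\HHP^2$ by $\pi/3$, and the
centralizer of this rotation is transitive on $\RRP^1$. Hence $\tau$ agrees with
a M\"obius map on the hexagon $b_0,b_2,\dots,b_{10}$.

The map $t\mapsto(t+1)/(2-t)$ permutes $\infty,-1,0,\tfrac12,1,2$ cyclically.
Thus
\[
  H_k=\{\infty,\ k-1,\ k,\ k+\tfrac12,\ k+1,\ k+2\}
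\]
is a regular ideal hexagon for every $k\in\ZZ$. After scaling, we may assume that
the finite points of $A$ are integers in $[-N,N]$. Complete each $H_k$ with
$|k|\le N$ to a regular dodecagon, and let $B$ consist of all their vertices.
Then $\tau$ agrees with a M\"obius map on each $H_k$. Consecutive hexagons share
four points, so these maps coincide.
\end{proof}

\begin{proposition}\label{prop:algebraic}
Lemma~\ref{lem:rational} also holds if the finite points of $A$ are real
algebraic numbers.
\end{proposition}

\begin{proof}
We will enlarge $A\cup\{0,1,\infty\}$ to a finite set $B_0$, by adding all the
points mentioned below. We then obtain $B$ by adding the set that
Lemma~\ref{lem:rational} provides for the rational points of $B_0$ and $\infty$.
After composing with a M\"obius map, we may thus assume that $\tau$ fixes
$\infty$ and every rational point of $B_0$.

\emph{Translation.} Given $\beta\in\RR$ and $c\in\mathbb Q$, we can ensure that
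\begin{equation}\label{eq:add}
  \tau(\beta+c)=\tau(\beta)+c.
\end{equation}
This is clear if $\beta$ is rational. Otherwise apply~\ref{a:ref} to the
reflection $t\mapsto-t$, the pair $\{\beta,-\beta\}$, and two rational pairs.
This gives $\tau(-\beta)=-\tau(\beta)$. The same argument for $t\mapsto c-t$ and
the pair $\{-\beta,\beta+c\}$ gives~\eqref{eq:add}.

\emph{Multiplication.} Given nonzero $\beta,\gamma\in\RR$, we can ensure that
\begin{equation}\label{eq:mult}
  \tau(\beta\gamma)=\tau(\beta)\tau(\gamma).
\end{equation}
This is clear if a factor equals $1$. Suppose next that $\beta\gamma>0$ and that
$1,\beta,\gamma,\beta\gamma$ are distinct. The reflection
$t\mapsto\beta\gamma/t$ swaps the pairs $\{0,\infty\}$, $\{1,\beta\gamma\}$ and
$\{\beta,\gamma\}$. A M\"obius map that swaps $0$ and $\infty$ has the form
$t\mapsto m/t$, so~\ref{a:ref} gives~\eqref{eq:mult}. In general, choose
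rationals $c,c'$ with $c\beta>0$ and $c'\gamma>0$, taking first $|c|$ and then
$|c'|$ sufficiently large. The cases just treated apply to
\[
  (c,\beta),\qquad(c',\gamma),\qquad(c\beta,c'\gamma),\qquad(cc',\beta\gamma).
\]
They give $cc'\tau(\beta\gamma)=\tau(cc'\beta\gamma)=cc'\tau(\beta)\tau(\gamma)$.

\emph{Roots.} Let $\alpha\in A$ be irrational, with minimal polynomial
$f(t)=t^n+c_1t^{n-1}+\dots+c_n$. Put $\beta_0=1$ and
$\beta_j=\alpha\beta_{j-1}+c_j$. Then $\beta_j\ne0$ for $j<n$, and $\beta_n=0$.
By~\eqref{eq:add} and~\eqref{eq:mult} we can ensure that
\[
  \tau(\beta_j)=\tau(\alpha)\tau(\beta_{j-1})+c_j\qquad(1\le j\le n).
\]
Hence $f(\tau(\alpha))=0$. Finally add rationals $a<\alpha<b$ such that $\alpha$
is the only root of $f$ between them. The pair $\{a,b\}$ separates
$\{\alpha,\infty\}$, so $a<\tau(\alpha)<b$ by~\ref{a:sep}. Thus
$\tau(\alpha)=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
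All triangles are equivalent, and so are all quadrilaterals. Let $Q$ be an
algebraic pentagon. The conic through its vertices is defined over the real
algebraic numbers. Parametrizing it by projection from a vertex, we see that $Q$
is equivalent to $Q_A$ for a set $A$ as in Proposition~\ref{prop:algebraic}. Let
$B$ be the set provided by that proposition. By Proposition~\ref{prop:ideal}, the
property that the vertices labeled by $A$ form a pentagon equivalent to $Q$ is
forceable on $Q_B$. By Lemma~\ref{lem:sub}, it is forceable on $Q$.

If $Q$ has more vertices, fix four of them. By Lemma~\ref{lem:sub} and
Corollary~\ref{cor:and}, we can force the projective type of every subpentagon
containing these four. The four vertices form a projective frame, so the
resulting projective maps coincide.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

Let $U$ and $\Pi$ be as in Section~\ref{ssc:trunc}, with $d\ge4$.

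\begin{proposition}\label{prop:rigid}
Consider a copy of $\Pi$ in which every principal face is equivalent to the
original one. Then a single linear map on $\RR^{d+1}$ sends every vertex of $\Pi$
to a positive multiple of the corresponding vertex of the copy.
\end{proposition}

\begin{proof}
For each principal face $Q$, let $A_Q$ be a linear map on $\Span Q$ that gives
the equivalence. It is unique up to a positive factor, since $Q$ has at least
four vertices.

Fix a vertex $v$ of $U$. Let $e_1,\dots,e_d$ be the edges of $\Pi$ that remain of
the edges of $U$ at $v$, and let $w_i$ be the end of $e_i$ on the corner facet
at $v$. As $U$ is simple, $v,w_1,\dots,w_d$ is a basis of $\RR^{d+1}$, and any
two edges $e_i,e_j$ lie in a principal face $Q_{ij}$. Write $A_{ij}=A_{Q_{ij}}$.

In the copy, the lines of $e_1,\dots,e_d$ are pairwise coplanar, and
by~\ref{f:plane} no three lie in one plane. By~\ref{f:lines} they have a common
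point $\hat v$. Each $A_{ij}$ sends the projective point $v$ to $\hat v$. So
$A_{ij}$ and $A_{ik}$ agree at three distinct points of the line of $e_i$, namely
$v$ and the two ends of $e_i$. They are therefore proportional on $\Span e_i$.
Evaluating at $w_i$ shows that the factor is positive.

It follows that we can rescale the $A_{ij}$ by positive factors so that they all
take the same value at the vector $v$. Then $A_{ij}(w_i)$ does not depend on $j$.
These values on the basis $v,w_1,\dots,w_d$ define a linear map $A_v$ on
$\RR^{d+1}$ that extends every $A_{ij}$.

Now let $v$ and $v'$ be the ends of a bounded edge $e$ of $U$. The maps $A_v$ and
$A_{v'}$ differ by a positive factor on the span of each $2$-face of $U$
containing $e$. These spans all contain $\Span e$, so the factors are equal.
Together the spans generate $\RR^{d+1}$. Hence $A_{v'}$ is a positive multiple of
$A_v$. The graph of vertices and bounded edges of $U$ is connected, so any one
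$A_v$ extends all the $A_Q$ up to positive factors. This proves the claim,
because every vertex of $\Pi$ lies in a principal face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Each principal face $Q$ is algebraic. Let $G_Q$ be a $4$-polytope that forces its
projective type, as in Theorem~\ref{thm:polygon}. Glue the $G_Q$ to $\Pi$ one
after another, and call the result $P$. Lemma~\ref{lem:glue}
gives~\ref{p:faces}.

A realization $P'\subset\RR^{d+1}$ of $P$ contains copies of $\Pi$ and of all the
$G_Q$. So Proposition~\ref{prop:rigid} applies, and gives a linear map
$A\colon\RR^{d+1}\to\RR^{d+1}$. By~\ref{p:faces}, a corner facet of $\Pi$
corresponds to a facet of $P'$. The image of $A$ contains this facet and a vertex
of $P'$ outside it. Hence $A$ is invertible, and $A^{-1}P'$ is normalized.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

\subsection{Quadrics}

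We start from the cube with one vertex cut off. In dimension three, this is the
example recalled in~\cite{cs} of a polyhedron that cannot be inscribed to any
quadric.

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
The polytope
\[
  U=\{x\in[0,1]^d : x_1+\dots+x_d\ge\tfrac12\}
\]
is admissible. Its vertices are the nonzero points of $\{0,1\}^d$ and the points
$\mathbf e_i/2$, where $\mathbf e_1,\dots,\mathbf e_d$ is the standard basis.
Let $q$ be a polynomial of degree at most two that vanishes at these vertices.
Since $d\ge3$,
\[
  \sum_{x\in\{0,1\}^d}(-1)^{x_1+\dots+x_d}\,q(x)=0,
\]
so $q(0)=0$. Then $q$ has three zeros on each coordinate axis, hence
$q=\sum_{i<j}a_{ij}x_ix_j$. Finally $a_{ij}=q(\mathbf e_i+\mathbf e_j)=0$. So no
quadric contains all vertices of $U$.

The unit sphere in the space of such polynomials is compact. Hence there is
$\delta>0$ such that no quadric passes within distance $\delta$ of every vertex
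of $U$. Take a truncation $\Pi$ whose corner facets lie within distance $\delta$
of the corresponding vertices, and let $P$ be given by Theorem~\ref{thm:core}. In
a normalized realization of $P$, the corner facets of $\Pi$ are facets and occupy
their original positions. So no quadric meets them all. This conclusion is
projectively invariant, hence holds in every realization.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ij}]
Regard an $(i,j)$-scribed polytope as a polytope in $\HSP^d$, the ball being the
closure of $\HHP^d$. Each vertex lies in an $i$-face, hence in a hyperplane
disjoint from $\HHP^d$. So the quadratic form is nonnegative at the vertices.
Each facet contains a $j$-face, hence a point where the form is nonpositive.
Therefore every facet meets the quadric $\partial\HHP^d$. The polytope of
Theorem~\ref{thm:quadric} has no such realization.
\end{proof}

\subsection{Shapes and subpolytopes}

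\begin{lemma}\label{lem:sandwich}
Let $K\subset\RR^d$ be a smooth, strictly convex body, and let polytopes $\Pi_n$
converge to $K$. Let $C_n\subset\RR^{d+1}$ be closed convex cones such that
$\Pi_n\subset C_n$ and all vertices of $\Pi_n$ lie on $\partial C_n$. Then for
large $n$, $C_n$ is the cone over a convex body in $\RR^d$, and these bodies
converge to $K$.
\end{lemma}

\begin{proof}
We compare cones by the Hausdorff distance between their intersections with the
unit sphere. By compactness, it suffices to show that every subsequential limit
$C$ of $(C_n)$ is the cone over $K$. Clearly $K\subset C$.

Each $x\in\partial K$ is an extreme point, hence a limit of vertices $x_n$ of
$\Pi_n$. Choose linear functionals of norm one that are nonnegative on $C_n$ and
vanish at $x_n$. Along a further subsequence, they converge to a nonzero
functional that is nonnegative on $C$ and vanishes at $x$. As $K$ is smooth, it
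defines the tangent half-space of $K$ at $x$. So $C$ lies in all these
half-spaces, whose intersection is the cone over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
By approximation, we may assume that $K$ is smooth and strictly convex. Choose
simple rational polytopes that converge to $K$, and truncations $\Pi_n$ of them
that also converge to $K$. Let $P_n$ be given by Theorem~\ref{thm:core}. By
Lemma~\ref{lem:sandwich}, every sequence of normalized realizations of the $P_n$
converges to $K$. So for large $n$, all normalized realizations of $P_n$ are
within distance $\varepsilon$ of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shephard}]
Take the polytopes $P_n$ of the previous proof, with $K$ the unit ball. Suppose
that each $P_n$ has a realization that is a subpolytope of a stacked $d$-polytope
$S_n$. Normalize this realization, and apply the same linear map to the cone
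$S_n$. The vertices of $\Pi_n$ are then vertices of $S_n$, so $S_n\to K$ by
Lemma~\ref{lem:sandwich}. The sphere contains no segment, so the maximal edge
length of $S_n$ tends to zero.

A stacked polytope is built from a simplex by successively attaching simplices to
facets. Since $d\ge3$, every edge of these simplices is an edge of the polytope.
So the simplex of $S_n$ that contains the origin has diameter tending to zero.
But its vertices are vertices of $S_n$, and these approach the unit sphere. This
is a contradiction.
\end{proof}

\subsection{Facets}

\begin{proof}[Proof of Theorem~\ref{thm:facet}]
Write the cone $F\subset\RR^d$ as $\{x : f_k(x)\ge0\text{ for all }k\}$, with
algebraic linear functionals $f_k$. For generic rational numbers $r_k$, the
polyhedron $\{x : f_k(x)\ge r_k\text{ for all }k\}$ is simple, and its recession
cone is $F$. Cut off all its vertices by nearby algebraic hyperplanes. The result
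is an admissible polyhedron $U$ with the same recession cone. A truncation $\Pi$
of $U$ has $F$ as its facet at infinity.

Let $P$ be given by Theorem~\ref{thm:core}. By~\ref{p:faces}, $F$ is a facet of
$P$. By~\ref{p:rigid}, the corresponding facet of any realization is equivalent
to $F$.
\end{proof}

\end{document}
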